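\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\COPY}{\mathrm{COPY}}
\newcommand{\DROP}{\mathrm{DROP}}
\newcommand{\KILL}{\mathrm{KILL}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\FIX}{\mathrm{FIX}}
\newcommand{\BOX}{\mathrm{BOX}}
\newcommand{\MERGE}{\mathrm{MERGE}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Bound}{\mathrm{Bound}}
\newcommand{\tags}{\mathrm{tags}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\NN}{\mathbb{N}}

\title{Indexing the Instances of $!$-Graphs:\\ A Short Soundness Proof}
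\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to give a short proof of Merry's theorem that the
logic of $!$-graphs, including its induction rule, is sound. Boxes may nest and
overlap arbitrarily, and any number of them may be fixed.

A concrete instance of a $!$-graph is defined by a sequence of operations, and
the original proof works by rearranging such sequences. We describe the
instance directly, by giving a finite set of copies for each box and recording
which copy lies in which. One lemma relates this description to the operations.
After that, $!$-box induction is induction on the size of a finite set, and
rewriting is sound because preimages preserve unions and intersections.
\end{abstract}

\section{Introduction}

String diagrams began as Penrose's notation for tensors \cite{Penrose}, and
Joyal and Street later made them a rigorous language for monoidal categories
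\cite{JS}. Their encoding as \emph{string graphs} \cite{DK} lets a computer
reason with them by graph rewriting. Many useful laws, however, come in infinite
families, with one member for each number of wires. To write such a family down,
Dixon and Duncan \cite{DD} marked repeatable parts of a graph with
\emph{$!$-boxes}. The resulting \emph{$!$-graphs} were formalised by Kissinger,
Merry and Soloviev \cite{KMS}.

In his thesis \cite{Merry}, Merry built a logic of $!$-graph equations. Its
central rule is an induction principle for boxes, based on a suggestion of
Kissinger \cite{Kissinger}. The main theorem is that this logic is sound: if an
equation is derivable from some axioms, then each of its concrete instances is
derivable from concrete instances of those axioms. The statement for the
induction rule is \cite[Theorem 6.4.1]{Merry}, and the other rules are treated
in sections 5.4, 6.1, 6.3 and 6.5 of the thesis.

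The difficulty is that many different sequences of operations produce the same
instance. Merry handles this with commutation lemmas, a sorting algorithm with
its own termination proof, and two successive normal forms. Separate arguments
move each operation through a rewrite, and move a merge of two boxes through a
sequence of operations.

Our aim is to prove the same theorem without ever exchanging two operations. We
give a formula for the instances and check each operation against it once. Only
definitions are taken from \cite{Merry}, and no outside result is used.

Section \ref{sec:graphs} recalls $!$-graphs. Section \ref{sec:instances} proves
the formula for their instances, which is all that the induction rule requires.
Section \ref{sec:rewriting} applies it to rewriting, and section \ref{sec:logic}
to the rules of the logic, ending with the full theorem (corollary
\ref{cor:main}).

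\section{$!$-Graphs}
\label{sec:graphs}

This section restates the definitions of \cite[chapters 3--5]{Merry}, listing
the boxes around each vertex instead of the vertices inside each box.

\subsection{String Graphs and Scopes}

A \emph{string graph} is a finite typed directed graph whose vertices are
\emph{node-vertices} and \emph{wire-vertices}. No edge joins two node-vertices,
and a wire-vertex has in-degree and out-degree at most one. The type of an edge
at a node-vertex specifies a port of that vertex. A \emph{fixed-arity} port has
exactly one edge, and a \emph{variable-arity} port has any number. Wire-vertices
of in-degree zero are \emph{inputs} and those of out-degree zero are
\emph{outputs}; together they form the boundary $\Bound(G)$. A \emph{wire} is a
maximal nontrivial path whose internal vertices are wire-vertices, or a cycle of
wire-vertices. We call vertices and edges \emph{cells}.

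\begin{definition}[$!$-Graph]
A \emph{$!$-graph} is a string graph together with a finite poset $P$ of
\emph{boxes} and, for each cell $z$, a down-set $\sigma(z)\subseteq P$ called its
\emph{scope}. Whenever $v$ is an end of an edge $e$, we require
\begin{equation}\label{eq:open}
\sigma(v)\subseteq\sigma(e),\quad
\text{with equality if $v$ is a wire-vertex or $e$ is fixed-arity.}
\end{equation}
Minimal boxes are \emph{top-level}. A top-level box may carry a tag $x$ from a
countable set $\mathcal A$, and is then \emph{$x$-fixed}. A $!$-graph with
$P=\varnothing$ is \emph{concrete}, and is just a string graph.
\end{definition}

In \cite{Merry}, a box is an extra vertex with one edge to each vertex or box
that it contains. To translate, let $a\le b$ mean that $a$ contains $b$, let
$\sigma(v)$ be the set of boxes containing $v$, and let $\sigma(e)$ be the union
of the scopes of the ends of $e$. The nesting condition of the thesis then says
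that scopes are down-sets, and its openness condition is \eqref{eq:open}.

An \emph{embedding} of $!$-graphs is an injective map of typed graphs, together
with an identification of the first poset with a down-set of the second, that
preserves scopes and sends $x$-fixed boxes to $x$-fixed boxes. In the language of
the thesis, it is a monomorphism that reflects $!$-box containment.

\begin{definition}[Equation]
An \emph{equation} $\varphi=(L\leftarrow I\rightarrow R)$, also written
$L\approx R$, is a span of embeddings of $!$-graphs with the same boxes and tags.
The graphs $L$ and $R$ have no isolated wire-vertices. The graph $I$ has no
edges, and the span identifies it with both $\Bound(L)$ and $\Bound(R)$, pairing
inputs with inputs and outputs with outputs. We write $\tags(\varphi)$ for the
set of tags in $\varphi$, and consider equations up to isomorphism.
\end{definition}

\subsection{The $!$-Box Operations}

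\begin{definition}[Operations]
Let $b$ be a box.
\begin{itemize}
\item $\KILL_b$ deletes every box $c\ge b$ and every cell whose scope contains $b$.
\item $\COPY_b$ replaces each of these boxes and cells $y$ by two copies
$y^0,y^1$. Put $y^0=y^1=y$ for all other boxes and cells. For $i=0,1$, we have
$a^i\le c^i$ when $a\le c$, an edge $e$ from $u$ to $v$ gives an edge $e^i$ from
$u^i$ to $v^i$, and $\sigma(z^i)=\sigma(z)^i$.
\item $\DROP_b$ deletes $b$ from $P$ and from every scope.
\end{itemize}
$\EXP_b$ is $\COPY_b$ followed by $\DROP_{b^1}$, with $b^0$ renamed $b$.
\end{definition}

By \eqref{eq:open}, a wire-vertex is deleted or doubled exactly when its edges
are, and the same holds for a node-vertex and its fixed-arity edges. So the
operations produce $!$-graphs and do not change the degrees of wire-vertices.
Applied to all three graphs of an equation, they therefore produce an equation.
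A \emph{concrete instance} of $\varphi$ is a concrete equation obtained from
$\varphi$ by finitely many operations, disregarding tags.

A \emph{constraint} $\nu$ on $\varphi$ is a partial function from its top-level
boxes to $\NN$. We obtain $X_\nu(\varphi)$ by taking each $b$ in the domain of
$\nu$ in turn, applying $\EXP_b$ exactly $\nu(b)$ times, and then applying
$\KILL_b$.

\section{Instances}
\label{sec:instances}

We now construct every concrete instance in a single step.

\subsection{Tables}

\begin{definition}[Table]
A \emph{table} $M$ on $P$ is a presheaf of finite sets. That is, it has a finite
set $M_b$ for each box $b$ and a map $M_b\to M_a$, $m\mapsto m|a$, for each
$a\le b$. These satisfy $m|c=m$ and $(m|b)|a=m|a$ for $m\in M_c$ and
$a\le b\le c$. We consider tables up to isomorphism, and put
$\|M\|=\sum_b|M_b|$.

An \emph{address} on a down-set $S$ is a family $s=(s_b)_{b\in S}$ with
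$s_b\in M_b$ and $s_b|a=s_a$ whenever $a\le b$. The set of these is $M(S)$. In
particular, $M(\varnothing)$ has one element.
\end{definition}

Think of $M_b$ as the set of copies of $b$, and of $m|a$ as the copy of $a$ in
which $m$ lies. A cell gets one copy for each consistent choice of copies of the
boxes around it.

\begin{definition}
Let $G$ be a $!$-graph and $M$ a table on its boxes. The cells of $G[M]$ are the
pairs $(z,s)$ with $z$ a cell of $G$ and $s\in M(\sigma(z))$. The pair $(z,s)$
has the type of $z$. If $e$ runs from $u$ to $v$, then $(e,s)$ runs from
$(u,s|_{\sigma(u)})$ to $(v,s|_{\sigma(v)})$.

An embedding $f$ induces the injection $(z,s)\mapsto(f(z),s)$, where $M$ is
restricted to the boxes of the domain of $f$. In particular, an equation
$\varphi$ gives a span $\varphi[M]=(L[M]\leftarrow I[M]\rightarrow R[M])$.
\end{definition}

\begin{lemma}\label{lem:degrees}
$G[M]$ is a string graph, and a wire-vertex $(v,s)$ has the same in-degree and
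out-degree as $v$. Hence $\Bound(G[M])=\Bound(G)[M]$, and $\varphi[M]$ is a
concrete equation.
\end{lemma}
\begin{proof}
If $v$ is an end of $e$ and $\sigma(v)=\sigma(e)$, then exactly one copy of $e$,
namely $(e,s)$, has $(v,s)$ at that end. By \eqref{eq:open}, this applies to
every edge at a wire-vertex and to every fixed-arity edge.
\end{proof}

\begin{example}
Take a path $u\to w\to v$ with variable-arity edges, where $u,v$ are
node-vertices with scopes $\{a\}$ and $\{b\}$. If $\sigma(w)=\{a,b\}$, the wires
of $G[M]$ form the complete bipartite graph on $M_a$ and $M_b$. Now put $w$ in a
third box $c$ with $a<c$ and $b<c$. A table is then a pair of maps
$M_a\leftarrow M_c\to M_b$, and the wires form the bipartite multigraph with edge
set $M_c$.
\end{example}

\subsection{Tables and the $!$-Box Operations}

\begin{lemma}\label{lem:ops}
Let $b$ be a box of $\varphi$, and let $\OP$ be $\KILL$, $\COPY$ or $\DROP$. Each
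table $N$ for $\OP_b(\varphi)$ determines a table $M$ for $\varphi$ such that
\[ \OP_b(\varphi)[N]\cong\varphi[M]
\qquad\text{and}\qquad M_a=N_a\ \text{ for all } a\not\ge b. \]
Moreover:
\begin{enumerate}
\item For $\KILL$, the tables that arise are those with $M_b=\varnothing$.
\item For $\COPY$, we have $M_c=N_{c^0}\sqcup N_{c^1}$ for $c\ge b$. Every table
$M$ arises, with any prescribed splitting of $M_b$ into $N_{b^0}$ and $N_{b^1}$.
\item For $\DROP$, we have $M_c=N_c$ for $c\ne b$. If $b$ is top-level, the
tables that arise are those with $|M_b|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we match the copies of a cell on the two sides by a bijection of
addresses. It depends only on the scope and commutes with restriction to smaller
scopes, so it is an isomorphism of equations. Scopes that do not contain $b$ have
the same addresses in $M$ and $N$, so we need only consider a scope $S\ni b$.

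(1) Put $M_c=\varnothing$ for $c\ge b$. Then $M(S)=\varnothing$, as required.
Conversely, $M_b=\varnothing$ forces $M_c=\varnothing$ for all $c\ge b$.

(2) Define $M_c$ as stated, with the maps of $N$ on each summand. If $s\in M(S)$,
then $s_b\in N_{b^i}$ for exactly one $i$. The condition $s_c|b=s_b$ then gives
$s_c\in N_{c^i}$ for all $c\ge b$ in $S$. Thus $M(S)=N(S^0)\sqcup N(S^1)$, as
required. Conversely, a splitting $M_b=Y_0\sqcup Y_1$ comes from the table with
$N_{c^i}=\{m\in M_c: m|b\in Y_i\}$ for $c\ge b$.

(3) Let $M_b$ be the set of $N$-addresses on $\{a:a<b\}$. The maps $M_b\to M_a$
are the projections. For $c>b$, the map $M_c\to M_b$ is $m\mapsto(m|a)_{a<b}$.
This makes $M$ a table. An address $s\in N(S\setminus\{b\})$ extends to $S$ in
exactly one way: we must take $s_b=(s_a)_{a<b}$, and then
$s_c|b=(s_c|a)_{a<b}=s_b$ for all $c>b$ in $S$. Thus
$M(S)\cong N(S\setminus\{b\})$, as required. If $b$ is top-level, the
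construction simply adds a one-element set at $b$.
\end{proof}

For a constraint $\nu$, put
\[ \sem{\varphi}_\nu=\{\varphi[M] : |M_a|=\nu(a)
   \text{ for all $a$ in the domain of $\nu$}\}. \]

\begin{corollary}\label{cor:peel}
If $b$ is top-level and not in the domain of $\nu$, then
\[ \sem{\varphi}_{\nu,\,b\mapsto0}=\sem{\KILL_b(\varphi)}_\nu
\qquad\text{and}\qquad
\sem{\varphi}_{\nu,\,b\mapsto k+1}=\sem{\EXP_b(\varphi)}_{\nu,\,b\mapsto k}. \]
The corresponding tables $M$ on the left and $N$ on the right satisfy
$\|N\|=\|M\|$ in the first case and $\|N\|=\|M\|-1$ in the second.
\end{corollary}
\begin{proof}
The first equality is lemma \ref{lem:ops}(1). By part (3), a table for
$\EXP_b(\varphi)$ amounts to a table for $\COPY_b(\varphi)$ with one element at
$b^1$. By part (2), this amounts to a table $M$ for $\varphi$ with one element of
$M_b$ singled out. The sets at the other top-level boxes of $\varphi$ are
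unchanged throughout.
\end{proof}

\begin{theorem}\label{thm:instances}
The concrete instances of $\varphi$ are exactly the equations $\varphi[M]$. More
generally, the concrete instances of $X_\nu(\varphi)$ are exactly the members of
$\sem{\varphi}_\nu$.
\end{theorem}
\begin{proof}
A concrete equation $\psi$ has just one table, and $\psi[M]\cong\psi$ for that
table. Applying lemma \ref{lem:ops} to each operation, from last to first, shows
that every concrete instance of $\varphi$ has the form $\varphi[M]$.

For the converse, use lexicographic induction on $(\|M\|,|P|)$. If
$P=\varnothing$, there is nothing to prove. Otherwise choose a top-level box $b$
and apply corollary \ref{cor:peel}. If $M_b=\varnothing$, then
$\varphi[M]\cong\KILL_b(\varphi)[N]$ with $\|N\|=\|M\|$ and fewer boxes. If not,
$\varphi[M]\cong\EXP_b(\varphi)[N]$ with $\|N\|<\|M\|$. In both cases the
inductive hypothesis applies.

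Finally, repeated use of corollary \ref{cor:peel} gives
$\sem{\varphi}_\nu=\sem{X_\nu(\varphi)}_\varnothing$, so the second statement
follows from the first.
\end{proof}

The converse direction uses only $\EXP$ and $\KILL$ at top-level boxes, so it
also gives the expansion-normal form of \cite[section 6.2]{Merry}.

\subsection{Related Work}

Indexing copies by tuples is familiar from the plate notation of Buntine
\cite{Buntine}. Obermeyer et al.\ \cite{Obermeyer} label each vertex with a set
of plates, subject to an inclusion condition like \eqref{eq:open}. Unrolling
plates corresponds to forming $G[M]$ when $P$ is an antichain. When $P$ is a
forest, a table is essentially a thick subforest, a notion going back to Boudes
\cite{Boudes}. Guerrieri, Pellissier and Tortora de Falco \cite{GPT} pull back
along thick subforests to define the Taylor expansion of a proof-structure. The
set $M_b$ used for $\DROP$ is the matching object from the theory of Reedy
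diagrams \cite{RV}. These ideas are not ours. What we add is their use for
$!$-graphs over an arbitrary poset, the comparison with the operations in lemma
\ref{lem:ops}, and the soundness proof that results.

The presentation of a $!$-graph as a string graph with a poset of open subgraphs
appears in Kissinger and Zamdzhiev \cite{KZ}. The closest later treatment of
induction is that of Kissinger and Quick. They stated the rule for the related
syntax of $!$-tensors \cite{KQa}, and then built a first-order logic containing
it, with a model in any compact closed category \cite{KQb,Quick}. In \cite{KQb}
the boxes form a forest, and the semantics is again based on sequences of
operations. Here, as in \cite{Merry}, a box may have incomparable parents.

\section{$!$-Graph Rewriting}
\label{sec:rewriting}

A \emph{rewrite} of $G$ to $H$ by an equation $L\leftarrow I\rightarrow R$ is a
commuting diagram of embeddings
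\begin{equation}\label{eq:dpo}
\begin{tikzcd}
L \arrow[d,"m"'] & I \arrow[l] \arrow[r] \arrow[d] & R \arrow[d] \\
G & D \arrow[l] \arrow[r] & H
\end{tikzcd}
\end{equation}
in which $G$, $D$ and $H$ have the same boxes and tags, and both squares are
pushouts of typed graphs. Regarding embeddings as inclusions, the last condition
says that
\[ G=L\cup D,\qquad H=R\cup D,\qquad L\cap D=I=R\cap D. \]

\begin{proposition}\label{prop:dpo}
Given a rewrite \eqref{eq:dpo} and a table $M$ on the boxes of $G$, applying
$[M]$ to the whole diagram gives a rewrite of $G[M]$ to $H[M]$ by a concrete
instance of $L\approx R$.
\end{proposition}
\begin{proof}
Embeddings preserve scopes, so $L[M]$, $D[M]$ and $I[M]$ are the preimages of
$L$, $D$ and $I$ under the projection $G[M]\to G$. Preimages preserve unions and
intersections, so the left square remains a pushout. The right square is the
same. The top row is a concrete instance by theorem \ref{thm:instances}.
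\end{proof}

A \emph{matching} is an embedding $m:L\to G$ whose image contains every edge of
$G$ at a node-vertex of that image.

\begin{theorem}\label{thm:rewriting}
Every matching $m:L\to G$ extends to a rewrite \eqref{eq:dpo} by $L\approx R$. If
$G$ has no isolated wire-vertices, their common boundary makes $G$ and $H$ into
an equation $G\approx H$. Each concrete instance of it is obtained by one rewrite
with a concrete instance of $L\approx R$.
\end{theorem}
\begin{proof}
Form $D$ by deleting from $G$ the cells of $L\setminus I$. No edge is left
dangling: $L$ contains all edges at its node-vertices by hypothesis, and both
edges at each of its non-boundary wire-vertices. Form $H$ by gluing $R$ to $D$
along $I$, with all cells keeping their scopes.

Each vertex of $I$ loses one edge of $L$ and gains one edge of $R$ in the same
direction. Every other vertex of $D$ or $R$ keeps its edges. So $H$ is a
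$!$-graph, and each wire-vertex of $D$ has the same degrees in $G$ and in $H$.
The deleted and added vertices are not boundary vertices. Hence $G$ and $H$ have
the same inputs and the same outputs, all lying in $D$, which gives the equation.
Its concrete instances are the equations $G[M]\approx H[M]$ by theorem
\ref{thm:instances}, and proposition \ref{prop:dpo} applies to each of them.
\end{proof}

\section{A Logic of $!$-Graphs}
\label{sec:logic}

We now go through the rules of \cite[chapter 6]{Merry}. They derive sequents
$E\vdash\varphi$, where $E$ is a set of equations.

\subsection{$!$-Graph Equational Logic}

By \eqref{eq:open}, the edges and wire-vertices of a wire share one scope, which
we call the scope of the wire. A \emph{wire homeomorphism} between $!$-graphs
with the same boxes consists of bijections between their node-vertices, their
boundary vertices and their wires. These must preserve types, scopes, and the
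sources and targets of wires. The first six rules are as follows, with $E$ the
same in premises and conclusion.
\begin{description}
\item[\textsc{Axiom}.] Infer any $\varphi\in E$.
\item[\textsc{Refl}.] Infer any equation $G\leftarrow\Bound(G)\rightarrow G$
whose maps are the inclusions.
\item[\textsc{Sym}.] From $G\approx H$ infer the reversed span $H\approx G$.
\item[\textsc{Trans}.] From $G\approx H$ and $H\approx K$ infer $G\approx K$,
composing the identifications of the boundaries.
\item[\textsc{Leibniz}.] From $L\approx R$ infer an equation
$G\leftarrow J\rightarrow H$, if there is a rewrite \eqref{eq:dpo} and the two
maps out of $J$ factor through one embedding $J\to D$.
\item[\textsc{Homeo}.] From $L\leftarrow I\rightarrow R$ infer
$L'\leftarrow I\rightarrow R'$, if there are wire homeomorphisms $L\sim L'$ and
$R\sim R'$ commuting with the maps out of $I$.
\end{description}
Restricted to concrete equations, these rules form the \emph{logic of string
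graphs}. We write $\Gamma\vdash_0\Delta$ if every member of $\Delta$ is derivable
from $\Gamma$ in that logic. Substituting derivations for axioms shows that
\begin{equation}\label{eq:cut}
\Gamma\vdash_0\Delta\quad\text{and}\quad\Gamma\cup\Delta\vdash_0\Delta'
\qquad\text{imply}\qquad\Gamma\vdash_0\Delta'.
\end{equation}

Four more rules apply to a box $b$ of $\varphi$ that is not fixed. From
$\varphi$, the rules \textsc{Copy}, \textsc{Drop} and \textsc{Kill} infer
$\COPY_b(\varphi)$, $\DROP_b(\varphi)$ and $\KILL_b(\varphi)$. If $b$ is
top-level, \textsc{Fix} infers $\FIX^x_b(\varphi)$, which is $\varphi$ with $b$
given the tag $x$.

A function $\lambda:\mathcal A\to\NN$ gives a constraint on every equation, by
assigning $\lambda(x)$ to each $x$-fixed box. We denote this constraint by
$\lambda$ as well.

\begin{definition}[Validity; {\cite[section 6.4]{Merry}}]
A sequent $E\vdash\varphi$ is \emph{valid} if the following holds for every
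$\lambda$. Each concrete instance of $X_\lambda(\varphi)$ is derivable, in the
logic of string graphs, from the concrete instances of the equations
$X_\lambda(\psi)$ with $\psi\in E$ and $\tags(\psi)\subseteq\tags(\varphi)$. A
rule is \emph{sound} if valid premises always give a valid conclusion.
\end{definition}

For a set $A$ of tags, put
\[ E_{A,\lambda}=\bigcup\{\sem{\psi}_\lambda:\psi\in E,\ \tags(\psi)\subseteq A\}. \]
By theorem \ref{thm:instances}, the sequent $E\vdash\varphi$ is valid exactly when
\begin{equation}\label{eq:valid}
E_{\tags(\varphi),\lambda}\vdash_0\sem{\varphi}_\lambda\quad\text{for all }\lambda.
\end{equation}
Thus \textsc{Axiom} is sound. In every other rule except \textsc{Induct} below,
$E$ is unchanged and each tag of a premise also occurs in the conclusion
$\varphi$. The set $E_{A,\lambda}$ grows with $A$. By \eqref{eq:cut}, it is
therefore enough to derive each member of $\sem{\varphi}_\lambda$ from the sets
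$\sem{\psi}_\lambda$, where $\psi$ ranges over the premises.

\begin{theorem}\label{thm:equational}
The ten rules above are sound.
\end{theorem}
\begin{proof}
Let $M$ be a table for the conclusion that satisfies $\lambda$. For
\textsc{Refl}, \textsc{Sym} and \textsc{Trans}, lemma \ref{lem:degrees} shows
that applying $[M]$ to premises and conclusion gives a concrete use of the same
rule. For \textsc{Leibniz}, the same holds by proposition \ref{prop:dpo}. Here
the restriction of $M$ to the premise satisfies $\lambda$ because embeddings
preserve tags.

For \textsc{Homeo}, take a wire $w$ of $L$ and an address $s$ on its scope. The
copies at $s$ of its edges form a wire $(w,s)$ of $L[M]$, and every wire of
$L[M]$ arises exactly once in this way. If $v$ is an end of $w$, the
corresponding end of $(w,s)$ is $(v,s|_{\sigma(v)})$. So a wire homeomorphism $h$
induces one on the instances, by $(y,s)\mapsto(h(y),s)$ on wires, node-vertices
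and boundary vertices. It commutes with the maps out of $I[M]$. The same applies
to $R$.

For \textsc{Copy}, \textsc{Drop} and \textsc{Kill}, lemma \ref{lem:ops} gives
$\sem{\OP_b(\varphi)}_\lambda\subseteq\sem{\varphi}_\lambda$. Indeed, a fixed box
$a$ is top-level and different from $b$, so $a\not\ge b$ and its set is
unchanged. Finally, \textsc{Fix} only adds to the constraint, so
$\sem{\FIX^x_b(\varphi)}_\lambda\subseteq\sem{\varphi}_\lambda$.
\end{proof}

\subsection{$!$-box Introduction}

Let $\varphi$ have no fixed boxes. We form $\BOX_b(\varphi)$ by adding a new
least element $b$ to the poset and to every scope. The rule \textsc{Box} infers
$\BOX_b(\varphi)$ from $\varphi$.

\begin{theorem}\label{thm:box}
The rule \textsc{Box} is sound.
\end{theorem}
\begin{proof}
Let $M$ be a table for $\BOX_b(\varphi)$. Each $m\in M_b$ gives a table $M^m$ for
$\varphi$, with $M^m_c=\{t\in M_c:t|b=m\}$. An address on $S\cup\{b\}$ is an
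element $m$ together with an $M^m$-address on $S$. Hence
\[ \BOX_b(\varphi)[M]\cong\bigsqcup_{m\in M_b}\varphi[M^m]. \]
A finite disjoint union of concrete equations is derivable from its summands:
start from \textsc{Refl}, and replace one summand at a time using
\textsc{Leibniz} and \textsc{Trans}.
\end{proof}

\subsection{$!$-box Induction}

Let $b$ be a top-level box of $\varphi$ that is not fixed, and let $x$ be a tag
occurring in neither $\varphi$ nor $E$. The induction rule is
\[ (\textsc{Induct})\quad
\frac{E\vdash\KILL_b(\varphi)\qquad
      E\cup\{\FIX^x_b(\varphi)\}\vdash\FIX^x_b(\EXP_b(\varphi))}
     {E\vdash\varphi}. \]

\begin{theorem}\label{thm:induct}
The rule \textsc{Induct} is sound.
\end{theorem}
\begin{proof}
Fix $\lambda$, and put $A=\tags(\varphi)$, $\Gamma=E_{A,\lambda}$ and
$F_k=\sem{\varphi}_{\lambda,\,b\mapsto k}$. Since
$\sem{\varphi}_\lambda=\bigcup_kF_k$, it suffices by \eqref{eq:valid} to show
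that $\Gamma\vdash_0F_k$ for all $k$.

By corollary \ref{cor:peel}, $F_0=\sem{\KILL_b(\varphi)}_\lambda$. So the first
premise gives $\Gamma\vdash_0F_0$.

Now let $\mu$ agree with $\lambda$ except that $\mu(x)=k$. As $x\notin A$, the
definitions and corollary \ref{cor:peel} give
\[ \sem{\FIX^x_b(\varphi)}_\mu=F_k,\qquad
   \sem{\FIX^x_b(\EXP_b(\varphi))}_\mu
   =\sem{\EXP_b(\varphi)}_{\lambda,\,b\mapsto k}=F_{k+1}. \]
As $x$ does not occur in $E$, we also have $E_{A\cup\{x\},\mu}=\Gamma$. So the
second premise, taken at $\mu$, says that $\Gamma\cup F_k\vdash_0F_{k+1}$.
Induction on $k$, using \eqref{eq:cut}, completes the proof.
\end{proof}

\subsection{Merging $!$-boxes}

Let $b\ne c$ be boxes of $\varphi$ with the same strict predecessors, such that
no box lies above both and no scope contains both. Let $\pi$ be the map that
identifies them. The equation $\MERGE_{b,c}(\varphi)$ has the same string graphs
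as $\varphi$, and its order and scopes are the images of those of $\varphi$ under
$\pi$. (The image order is transitive because $b$ and $c$ have the same
predecessors, and antisymmetric because they have the same height.) Like all
morphisms in the logic, $\pi$ must preserve tags. The rule \textsc{Merge} infers
$\MERGE_{b,c}(\varphi)$ from $\varphi$.

\begin{theorem}\label{thm:merge}
The rule \textsc{Merge} is sound.
\end{theorem}
\begin{proof}
Given a table $N$ for the conclusion that satisfies $\lambda$, put
$M_a=N_{\pi(a)}$, with the maps of $N$. This table also satisfies $\lambda$.

A scope $S$ of $\varphi$ omits one of the two boxes, say $c$. Consider a relation
$a\le d$ with $\pi(d)\in\pi(S)$. Either it lies in $S$, or $d=c$ and $b\in S$. In
the second case it has the same image as $b\le b$ or $a<b$, which lies in $S$.
So $\pi$ maps $S$ order-isomorphically onto the down-set $\pi(S)$, and
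$M(S)\cong N(\pi(S))$, compatibly with restriction. Therefore
$\MERGE_{b,c}(\varphi)[N]\cong\varphi[M]\in\sem{\varphi}_\lambda$.
\end{proof}

Theorems \ref{thm:equational}--\ref{thm:merge} cover all the rules. Induction on
derivations now gives the main theorem.

\begin{corollary}[Merry]\label{cor:main}
Every sequent derivable in the logic of $!$-graphs is valid. In particular, if
$E\vdash\varphi$ is derivable and contains no fixed boxes, then every concrete
instance of $\varphi$ is derivable in the logic of string graphs from concrete
instances of the equations in $E$.
\end{corollary}

\section{Conclusions and Further Work}

We have shown that the concrete instances of a $!$-graph equation are given by
the finite presheaves on its poset of boxes. Fixing a box prescribes the size of
one set, and expanding a top-level box removes one element from that set. Each
rule of the logic then has a short check.

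A natural next step is to treat non-commutative nodes, as in \cite{KQa}, by
placing orders on the sets of a table. Another is to look for new rules, such as
induction on the total size $\|M\|$ instead of the number of copies of one box.
We have not pursued either here.

\end{document}
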